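\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Jensen polynomials for functions with zeros in a sector]
{Jensen polynomials for functions with zeros in a sector and for general sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griffin, Ono, Rolen, and Zagier proved that the Jensen polynomials of each degree $d$ for the Riemann zeta function are hyperbolic for all large shifts $n$, by showing that they approach Hermite polynomials. We prove the same for every real entire function of genus zero whose zeros lie within $\pi/4$ of the negative axis and are not lacunary, and we let $d$ grow with $n$. For this class the angle is best possible, and so is the range of $d$, up to a constant. For the zeta function we locate every zero of the Jensen polynomials when $d=o(n)$, and we show that the error in the Hermite model has exact order $d/\sqrt{n+d}$ for all $d\geq3$. Finally, we characterize the positive sequences whose Jensen polynomials of every degree are eventually hyperbolic. This gives a converse to the general theorem of Griffin, Ono, Rolen, and Zagier.
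\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

P\'olya \cite{Polya} showed that the Riemann Hypothesis (RH) can be read off from the coefficients $\gamma(n)$ in the expansion
$$
8\,\xi\Bigl(\frac12+z\Bigr)=\sum_{n=0}^\infty\frac{\gamma(n)}{n!}\,z^{2n},\qquad
\xi(s):=\frac{s(s-1)}2\,\pi^{-s/2}\,\Gamma\Bigl(\frac s2\Bigr)\zeta(s).
$$
To a real sequence $\alpha$ one attaches the {\it Jensen polynomials} of degree $d$ and shift $n$,
$$
J_\alpha^{d,n}(X):=\sum_{j=0}^d\binom dj\,\alpha(n+j)\,X^j,
$$
and RH says that every $J_\gamma^{d,n}$ is {\it hyperbolic}, that is, has only real zeros. We call $\alpha$ {\it eventually hyperbolic} if, for each $d$, the polynomial $J_\alpha^{d,n}$ is hyperbolic for all large $n$. The main theorem of Griffin, Ono, Rolen, and Zagier \cite{GORZ} is that $\gamma$ is eventually hyperbolic. They deduce it from the following criterion (Theorem 3 and (15) of \cite{GORZ}; see also \cite{OS}). Suppose that $\alpha$ is positive and that for $0\le j\le d$ we have
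\begin{equation}\label{GORZcond}
\log\frac{\alpha(n+j)}{\alpha(n)}=A(n)j-\tilde\delta(n)^2j^2+\sum_{i=3}^dg_i(n)j^i+o\bigl(\tilde\delta(n)^d\bigr),
\end{equation}
where $0<\tilde\delta(n)\to0$ and $g_i(n)=o(\tilde\delta(n)^i)$. Then $J_\alpha^{d,n}$, suitably normalized, tends to the Hermite polynomial $H_d(X):=e^{-D^2}X^d$, where $D$ denotes differentiation. It is therefore hyperbolic for large $n$.

A threshold for $n$, exponential in $d$, was given for $\gamma$ in \cite{GORTTW}. Kim and Lee \cite{KL} lowered it to $O(d^{1/2+\e})$. They also extended the theorem, without the Hermite limit, to all even real entire functions of order less than $2$ with zeros in a strip. Campbell, O'Rourke, and Renfrew \cite{COR}, addressing a conjecture of Farmer \cite{Farmer}, obtained the Hermite limit when the zeros lie on a line and have a regularly varying counting function. In November 2026, Alp\"oge released a formal proof of RH, written with Claude (see \cite{Banks}), which gives the hyperbolicity of every $J_\gamma^{d,n}$. We do not use RH. We answer three questions about the theorem of \cite{GORZ} that RH leaves open. How far from a line may the zeros be? For which degrees, and how accurately, does the Hermite model hold? Is a condition such as \eqref{GORZcond} necessary?

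Let $\cS(\theta)$ be the set of real entire functions
$$f(z)=\sum_{n=0}^\infty\frac{\alpha(n)}{n!}\,z^n$$
of genus zero with infinitely many zeros $z_1,z_2,\dots$, all but finitely many of which satisfy $|\arg(-z_k)|\le\theta$. We list the zeros with multiplicity in order of increasing modulus, and we choose the sign of $f$ so that $f(r)>0$ for large $r>0$.

\begin{theorem}\label{SectorTheorem}
Let $f\in\cS(\pi/4)$. If $|z_{k+1}/z_k|\to1$, or if $\arg(-z_k)\to0$, then $\alpha$ is eventually hyperbolic.
\end{theorem}

The function $f(z)=8\,\xi(\frac12+\sqrt z)$, for which $\alpha=\gamma$, satisfies both conditions. In the variable $s=\frac12+\sqrt z$, the sector is the double cone $|\Re s-\frac12|\le(\sqrt2-1)|\Im s|$, which takes the place of the strip in \cite{KL}. For zeros in this sector, the theorems of Obreschkoff \cite{Ob} and Chasse \cite{Chasse} give hyperbolicity only for $d\le2$.

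The first case of Theorem~\ref{SectorTheorem} comes from a result that is uniform in $d$. Much as in \cite{GORTTW}, we put
$$
E(n):=\frac{\alpha(n+1)}{\alpha(n)},\qquad
\delta(n)^2:=\frac12\Bigl(1-\frac{\alpha(n)\alpha(n+2)}{\alpha(n+1)^2}\Bigr).
$$
When $\delta(n)^2>0$ we take $\delta(n)>0$ and define
$$
\hJ_\alpha^{d,n}(X):=\frac{\delta(n)^{-d}}{\alpha(n)}\,J_\alpha^{d,n}\Bigl(\frac{\delta(n)X-1}{E(n)}\Bigr).
$$
We denote the zeros of $H_d$ by $h_1<\dots<h_d$, and recall that $|h_k|\le\sqrt{8d}$. Following Hayman \cite{Hayman}, let $a(r):=rf'(r)/f(r)$ and $b(r):=ra'(r)$. For large $n$, let $r_n$ be the largest solution of $a(r)=n$, and put
$$
M(n):=b(r_n)\Bigl(1-\frac{b(r_n)}n\Bigr).
$$

\begin{theorem}\label{Uniform}
There are absolute constants $c,C>0$ with the following property. If $f\in\cS(\pi/4)$, $n\ge n_0(f)$ and $1\le d\le c\,M(n)$, then $J_\alpha^{d,n}$ has $d$ distinct negative zeros. Moreover $0<\delta(n)^2\le1/M(n)$, and the zeros $x_1<\dots<x_d$ of $\hJ_\alpha^{d,n}$ satisfy
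$$|x_k-h_k|\le\frac{C\,d}{\sqrt{M(n)}}\qquad(1\le k\le d).$$
\end{theorem}

We shall see that $M(n)\to\infty$ if $|z_{k+1}/z_k|\to1$, and that $M(n)\asymp n$ if the number of zeros in $|z|\le r$ is $\asymp r^\varrho$ for some $0<\varrho<1$.

\begin{remark}
These theorems are sharp in three respects (see Section~\ref{Examples}). The angle $\pi/4$ cannot be increased, even for $d=2$. For each $\theta>0$ there is an $f\in\cS(\theta)$ for which $\alpha$ is not eventually hyperbolic, so the two conditions in Theorem~\ref{SectorTheorem} cannot both be dropped. For each $\theta>0$ there is also an $f\in\cS(\theta)$ with $M(n)\asymp n$ for which hyperbolicity fails as soon as $d$ exceeds a constant multiple of $n$. Particular functions, such as $\xi$, can of course be hyperbolic in a longer range.
\end{remark}

For the zeta function, what is new is the position of the zeros. If $X_1,\dots,X_d$ are the zeros of $J_\gamma^{d,n}$, let $\mathcal E(d,n)$ be the infimum of $\max_k|uX_k+v-h_k|$ over all $u,v\in\R$ and all orderings of the $X_k$. This is the error of the Hermite model under the best normalization.

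\begin{theorem}\label{XiTheorem}
There are absolute constants $c>0$ and $n_0$ such that the following hold for $n\ge n_0$, with absolute implied constants. If $1\le k\le d\le cn$, then the $k$th zero of $\hJ_\gamma^{d,n}$ is
\begin{equation}\label{XiZeros}
x_k=h_k-\frac{h_k^2+4d-4}{3\sqrt{2n}}+O\biggl(\frac d{\sqrt n}\Bigl(\frac1{\log n}+\sqrt{\frac dn}\,\Bigr)\biggr).
\end{equation}
For every $d\ge3$ we have $\mathcal E(d,n)\asymp d/\sqrt{n+d}$.
\end{theorem}

Thus the Hermite model locates all the zeros to within $o(1)$ exactly when $d=o(\sqrt n)$, and to within $o(h_d)$ exactly when $d=o(n)$. In particular, if $d\to\infty$ and $d=o(n)$, then the numbers $x_k/\sqrt{2d}$, like the $h_k/\sqrt{2d}$, follow the semicircle law on $[-2,2]$. Holland \cite{Holland} recently obtained the semicircle law for $d\le c\,n^{3/5}\log^{2/5}n$.

Theorems~\ref{Uniform} and \ref{XiTheorem} rest on a general perturbation theorem for Hermite polynomials. Throughout, a holomorphic function is called {\it real} if it is real on the real axis.

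\begin{theorem}\label{General}
There is an absolute constant $c>0$ with the following property. Let $g(t)=\lambda t^3+\cdots$ be real and holomorphic for $|t|<R$, with $|g(t)|\le|t|^3/R$. If $1\le d\le cR^2$, then $e^{-D^2+g(D)}y^d$ has distinct real zeros $y_1<\dots<y_d$, and
$$
y_k=h_k-\frac\lambda4\bigl(h_k^2-2d+2\bigr)+O\Bigl(\frac{d^{3/2}}{R^2}\Bigr)=h_k+O\Bigl(\frac dR\Bigr),
$$
with absolute implied constants.
\end{theorem}

We now turn to arbitrary positive sequences. Eventually hyperbolic sequences were studied as a class by Wagner \cite{Wagner}, and Banerjee, Bringmann, and Rolen \cite{BBR} asked to what extent the criterion of \cite{GORZ} can be reversed. We call $\alpha$ {\it degenerate} if $\alpha(n)=q^np(n)$ for all large $n$, where $q>0$ and $p$ is a non-zero polynomial. A {\it local limit} of $\alpha$ is a sequence $\nu\colon\Z\to\R$ such that, along some sequence of shifts $n\to\infty$,
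$$
\frac{\alpha(n+j)}{\alpha(n)E(n)^j}\longrightarrow\nu(j)\qquad\text{for every }j\in\Z.
$$

\begin{theorem}\label{Converse}
A positive sequence $\alpha$ is eventually hyperbolic if and only if it is degenerate or satisfies both of the following conditions.
\begin{enumerate}
\item[(a)] We have $\delta(n)^2>0$ for all large $n$, and $\hJ_\alpha^{d,n}\to H_d$ for every $d$ along every sequence of shifts $n\to\infty$ on which $\delta(n)\to0$.
\item[(b)] For every local limit $\nu$, each $J_\nu^{d,m}$ with $d\ge1$ and $m\in\Z$ is hyperbolic or zero.
\end{enumerate}
\end{theorem}

The main point is the necessity of (a): hyperbolicity alone forces the Hermite limit. The sequences treated in \cite{GORZ} all have $\delta(n)\to0$, and then the only local limit is constant. For such sequences we obtain a full converse.

\begin{corollary*}
Let $\alpha$ be positive and not degenerate, with $\alpha(n)\alpha(n+2)/\alpha(n+1)^2\to1$. Then $\alpha$ is eventually hyperbolic if and only if it has an expansion \eqref{GORZcond} for every $d\geq2$.
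\end{corollary*}

We prove Theorem~\ref{General} in Section~\ref{GeneralProof}, and Theorem~\ref{Converse} and its corollary in Section~\ref{ConverseProof}. In Section~\ref{Asymptotics} we obtain asymptotics for the high derivatives of $f$ in a large disc. These are used in Section~\ref{MainProofs} to prove Theorems~\ref{SectorTheorem}, \ref{Uniform} and \ref{XiTheorem}. Section~\ref{Examples} contains the examples that show sharpness.

\section{Proof of Theorem~\ref{General}}\label{GeneralProof}

All implied constants in this section are absolute. We use the saddle point method in the following form.

\begin{lemma}\label{Saddle}
Let $\e>0$ be sufficiently small and let $B\ge1$. Let $G$ and $m$ be holomorphic for $|s|<2$, with $|G|\le\e$ and $|m-1|\le\e$. Then $S(s):=-s^2+G(s)$ has exactly one critical point $s_0$ in $|s|\le1$. It is non-degenerate, we have $|s_0|\le\e$ and $|S(s_0)|\le2\e$, and
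$$
\int_{-1}^1m(s)\,e^{BS(s)}\,ds=\sqrt{\frac\pi B}\;e^{BS(s_0)}\bigl(1+O(\e+B^{-1})\bigr).
$$
\end{lemma}

\begin{proof}
Cauchy's estimates give $|G'|\le\e$ for $|s|\le1$ and $G''=O(\e)$ for $|s|\le3/2$. The claims about $s_0$ follow from Rouch\'e's theorem. Move the path to the segment from $s_0-1$ to $s_0+1$. The two connecting segments contribute $O(e^{-B/2}|e^{BS(s_0)}|)$. For $-1\le x\le1$ we have $S(s_0+x)-S(s_0)=-x^2(1+O(\e))$, so the integrand at $s_0+x$ is $e^{BS(s_0)}$ times $e^{-Bx^2}+O\bigl(\e(1+Bx^2)e^{-Bx^2/2}\bigr)$. Integrating gives the result.
\end{proof}

The next lemma produces real zeros by counting the winding of an auxiliary function, in the spirit of the Hermite--Biehler theorem. We need asymptotics only on a semicircle that stays far from the zeros.

\begin{lemma}\label{Winding}
There is an absolute constant $0<\eta<1/2$ with the following property. Let $1\le d\le\eta^2T^2$, and let $g$ be real and holomorphic for $|t|<T$, with $|g|\le\eta T^2$. Then $P(y):=e^{-D^2+g(D)}y^d$ has $d$ distinct real zeros.
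\end{lemma}

\begin{proof}
Put $\tau=T/4$ and $B=\tau^2$, so that $d\le16\eta^2B$. Consider the entire function
$$
I(v):=\int_{-3}^{3}\exp\bigl(-B(w-v)^2+g(\tau w)\bigr)\,\frac{dw}{w^{d+1}},
$$
where the path lies in $|w|<4$ and passes above the origin. Since $P(y)/d!$ is the coefficient of $t^d$ in $e^{-t^2+g(t)+yt}$, the residue theorem gives
\begin{equation}\label{ImI}
\Im I(v)=-\frac{\pi\tau^d}{d!}\,e^{-Bv^2}P(2\tau v)\qquad(v\in\R).
\end{equation}

Let $v=e^{i\varphi}$ with $0\le\varphi\le\pi$. We use the polygonal path through $-3$, $-3+i\Im v$, $3+i\Im v$ and $3$, with any part inside $|w|<1/10$ replaced by an arc of $|w|=1/10$ above the origin. Off the segment from $v-\frac14$ to $v+\frac14$ we have $\Re\,(w-v)^2\ge1/16$ and $|w|\ge1/10$. That part of the path therefore contributes $O(e^{-B/16+O(\eta B)})$. On the segment we write $w=v+s/4$ and apply Lemma~\ref{Saddle}, with $B/16$ in place of $B$ and
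$$
G(s)=\frac{16}B\bigl(g(\tau w)-(d+1)\log w\bigr)=O(\eta),
$$
where the branch is fixed by $\log v=i\varphi$. If $\eta$ is small, then $B$ is large, and we obtain
$$
I(v)=\sqrt{\frac\pi B}\;e^{\Theta(\varphi)}\bigl(1+\vartheta(\varphi)\bigr),\qquad|\vartheta(\varphi)|\le\frac12,
$$
where $\Theta(\varphi):=BS(s_0)/16=O(\eta B)$ is continuous in $\varphi$. For $\varphi=0$ and $\varphi=\pi$ the function $G'$ is real, so $s_0$ is real by uniqueness. Hence $\Im\Theta(0)=0$ and $\Im\Theta(\pi)=-(d+1)\pi$.

Let $Q$ be the monic polynomial, of degree $l\ge0$, whose zeros are the zeros of $I$ in $(-1,1)$ with multiplicity. Follow a continuous argument of $I/Q$ once around the upper half of the unit disc, counterclockwise from $v=1$. It starts within $\pi/6$ of $0$. At $v=-1$ it is within $\pi/6$ of $-(d+l+1)\pi$. Its total change is non-negative, because $I/Q$ is entire. It must therefore take each of the values $-\pi,\dots,-d\pi$ on $(-1,1)$. By \eqref{ImI}, this gives $d$ distinct real zeros of $P$.
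\end{proof}

Since Lemma~\ref{Winding} excludes double zeros in a large family of polynomials, it also limits the speed at which a zero can move.

\begin{lemma}\label{Speed}
In Lemma~\ref{Winding}, suppose that $|g|\le\eta T^2/2$. Let $\psi$ be real and holomorphic for $|t|\le4T$, with $|\psi'|\le L$. Then at each zero $y_0$ of $P$ we have
$$\bigl|(\psi(D)P)(y_0)\bigr|\le2L\,|P'(y_0)|.$$
\end{lemma}

\begin{proof}
Suppose that $(\psi(D)P)(y_0)=\mu P'(y_0)$ with $|\mu|>2L$, and put $w(t)=t-(\psi(t)-\psi(0))/\mu$. Then $w(0)=0$, $|w'-1|\le1/2$, and $w(D)P$ vanishes at $y_0$. Since $P'(y_0)\ne0$, there is a real $u$ for which $(w(D)-u)P$ has a multiple zero at $y_0$.

If $|u|\le2T$, let $t_0\in[-4T,4T]$ solve $w(t_0)=u$. If $|u|>2T$, let $t_0=u$. In both cases $(w(t)-u)/(t-t_0)$ is within $1/2$ of $1$ for $|t|<T$. It thus equals $e^{g_1(t)}$, where $g_1$ is real and $|g_1|\le1\le\eta T^2/2$. By Lemma~\ref{Winding}, the polynomial $P_1=e^{g_1(D)}P$ has $d$ distinct real zeros, and so $P_1'^2-P_1P_1''>0$ on $\R$. But $P_1'-t_0P_1=(w(D)-u)P$ has a multiple zero at $y_0$, which forces $P_1'^2-P_1P_1''$ to vanish there. This is a contradiction.
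\end{proof}

\begin{proof}[Proof of Theorem~\ref{General}]
Put $T=\sqrt d/\eta$, and take $c$ so small that $T\le\eta R/8$. Then Lemmas~\ref{Winding} and \ref{Speed} apply to $P_s(y):=e^{-D^2+sg(D)}y^d$ for $0\le s\le1$. Its zeros $y_k(s)$ are real and simple, with $y_k(0)=h_k$. Fix $k$, and write $\langle\psi\rangle$ for the value of $\psi(D)P_s/P_s'$ at $y_k(s)$. Implicit differentiation gives
$$y_k'(s)=-\langle g\rangle.$$
We have $|\lambda|\le1/R$, and $|g(t)-\lambda t^3|\le2|t|^4/R^2$ by Schwarz's lemma. Lemma~\ref{Speed} and Cauchy's estimates now give
$$
\langle g\rangle,\ \langle tg'\rangle\ll\frac dR,\qquad
\langle t^2g'\rangle\ll\frac{d^{3/2}}R,\qquad
\langle g-\lambda t^3\rangle\ll\frac{d^{3/2}}{R^2}.
$$
In particular $y_k(s)=h_k+O(d/R)=O(\sqrt d)$.

For any power series $\phi$ we have the operator identity $\phi(D)\,y=y\,\phi(D)+\phi'(D)$. Applying it to $d\,y^{d-1}$ gives
$$2P_s''=yP_s'-d\,P_s+s\,g'(D)P_s'.$$
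We evaluate this equation and its derivative at $y_k(s)$ to find that
\begin{align*}
2\langle t^2\rangle&=y_k(s)+s\langle tg'\rangle=h_k+O(d/R),\\
2\langle t^3\rangle&=y_k(s)\langle t^2\rangle-d+1+s\langle t^2g'\rangle=\tfrac12h_k^2-d+1+O(d^{3/2}/R).
\end{align*}
Hence $y_k'(s)=-\frac\lambda4(h_k^2-2d+2)+O(d^{3/2}/R^2)$, and we integrate over $0\le s\le1$.
\end{proof}

To connect Theorem~\ref{General} with Jensen polynomials, we write $\delta=\delta(n)$ and $E=E(n)$, and define the formal power series
$$
\Phi_n(z):=\sum_{j\ge0}\frac{\alpha(n+j)}{\alpha(n)}\,\frac{z^j}{j!},\qquad
\phi_n(t):=e^{t/\delta}\,\Phi_n\Bigl(-\frac t{\delta E}\Bigr).
$$
Then $\log\Phi_n(z)=Ez-\delta^2E^2z^2+\cdots$, so $\log\phi_n(t)=-t^2+O(t^3)$. Since $e^{D/\delta}$ is translation by $1/\delta$, we have
\begin{equation}\label{Appell}
\phi_n(D)\,y^d=(1+\delta y)^d\,\hJ_\alpha^{d,n}\Bigl(\frac y{1+\delta y}\Bigr).
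\end{equation}
Equivalently, if $y_1,\dots,y_d$ are the zeros of $\phi_n(D)y^d$, then
\begin{equation}\label{Factor}
\hJ_\alpha^{d,n}(X)=\prod_{k=1}^d\bigl((1+\delta y_k)X-y_k\bigr).
\end{equation}

\section{Proof of Theorem~\ref{Converse}}\label{ConverseProof}

We use the theorem of P\'olya and Schur \cite{PS}. It says that, for a real formal power series $\psi$ with $\psi(0)=1$, the polynomials $\psi(D)y^d$ are all hyperbolic if and only if
\begin{equation}\label{LP}
\psi(t)=e^{ut-at^2/2}\prod_i(1-a_it)e^{a_it},\qquad u,a_i\in\R,\quad a\ge0,\quad\sum_ia_i^2<\infty.
\end{equation}
We write $\Delta$ for the forward difference operator. If $\alpha$ is positive and eventually log-concave, then $\alpha(n+j)\le\alpha(n)E(n)^j$ whenever $n$ and $n+j$ are large. Every sequence of shifts $n\to\infty$ then has a subsequence that gives a local limit $\nu$, and $0\le\nu\le1=\nu(0)=\nu(1)$. The next lemma is a two-sided version of a familiar fact about multiple zeros of Jensen polynomials (cf.\ \cite{CW}).

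\begin{lemma}\label{Rigid}
Let $\nu\colon\Z\to[0,1]$ have $\nu(0)=\nu(1)=1$, and suppose that each $J_\nu^{d,m}$ is hyperbolic or zero. If some non-zero $J_\nu^{d,m}$ has a multiple negative zero, then $\nu\equiv1$. In particular, $\nu\equiv1$ if $\nu(2)=1$ or if $\nu$ is degenerate.
\end{lemma}

\begin{proof}
Let $-1/q$ be the multiple zero. Put $w(j)=q^{-j}\nu(m+j)$ and
$$F_i(X,Y)=\sum_{j}\binom{d+2i}j\,w(j-i)\,X^jY^{d+2i-j}\qquad(i\ge0).$$
These forms are non-zero products of real linear forms, $(X+Y)^2$ divides $F_0$, and $\partial_X\partial_YF_{i+1}$ is a positive multiple of $F_i$. By Rolle's theorem, a zero of order $l\ge2$ of the derivative of a hyperbolic polynomial is a zero of order $l+1$ of the polynomial. Using this in $X$ and then in $Y$, we see by induction that $(X+Y)^{2i+2}$ divides $F_i$.

The partial derivatives of $F_i$ of order $2i+1$ thus vanish at $(1,-1)$, which says that $\Delta^{d-1}w(j)=0$ for $-i\le j\le i+1$. So $w$ is a non-zero polynomial on $\Z$. As $q^jw(j)$ is bounded on $\Z$, we have $q=1$ and $w$ is constant.

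Finally, if $\nu(2)=1$, then $J_\nu^{2,0}=(1+X)^2$. If $\nu(j)=q^jp(j)$ for $j\ge m$, then $J_\nu^{d,m}$ has a multiple zero at $-1/q$ for $d=\deg p+2$.
\end{proof}

\subsection{Sufficiency}
For a degenerate sequence we may assume that $\alpha(n)=p(n)$ for all $n$. Then $\sum\alpha(n)z^n/n!=e^zQ(z)$, where $Q$ is a real polynomial of degree $l=\deg p$, and the $n$th derivative is $e^z(1+D)^nQ(z)$. Since $(1+t/\sqrt n)^ne^{-t\sqrt n}\to e^{-t^2/2}$, the polynomial $n^{-l/2}\bigl((1+D)^nQ\bigr)(y\sqrt n-n)$ tends to a non-zero multiple of $e^{-D^2/2}y^l$, which has distinct real zeros. So $(1+D)^nQ$ is hyperbolic for large $n$, and then so is every $J_\alpha^{d,n}$, by the P\'olya--Schur theorem.

Now assume (a) and (b), and suppose that $J_\alpha^{d,n}$ has a non-real zero $X_n$ for some fixed $d$ and infinitely many $n$. The numbers $\alpha(n+j)|X_n|^j$, $0\le j\le d$, form a log-concave sequence. Since $J_\alpha^{d,n}(X_n)=0$, the largest of them has a neighbour that is at least $2^{-d}$ times as large. Hence $2^{-d}\le|X_n|E(n+i)\le2^d$ for some $0\le i<d$. After passing to a subsequence, $i$ is fixed, $X_nE(n+i)\to X_0\ne0$, and the shifts $n+i$ give a local limit $\nu$. Then
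$$\frac{E(n+i)^i}{\alpha(n+i)}\,J_\alpha^{d,n}\Bigl(\frac X{E(n+i)}\Bigr)\longrightarrow J_\nu^{d,-i}(X)\not\equiv0.$$
By (b), the zero $X_0$ of the limit is real, and hence negative. It is a multiple zero, since two conjugate zeros converge to it. Lemma~\ref{Rigid} gives $\nu\equiv1$, so $\delta(n)\to0$ along the subsequence. As $H_d$ has distinct real zeros, this contradicts (a).

\subsection{Necessity}
Let $\alpha$ be positive and eventually hyperbolic. Then it is eventually log-concave, and (b) holds by Hurwitz's theorem. For large $n$ put $\sigma(n)=\sqrt2\,\delta(n)\in[0,1)$, so that
\begin{equation}\label{Erec}
E(n+1)=E(n)\bigl(1-\sigma(n)^2\bigr).
\end{equation}
If $\sigma(n)=0$ for a large $n$, then the hyperbolic cubic $\Phi_n(D)y^3$ differs from $(y+E(n))^3$ by a constant. This constant must vanish, so $\sigma(n+1)=0$. Hence $\alpha$ is either eventually geometric or has $\sigma(n)>0$ for all large $n$. In the second case we define $\kappa_m(n)$ and $v(n)$ by
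$$
\phi_n\Bigl(\frac t{\sqrt2}\Bigr)=\exp\Bigl(-\sum_{m\ge2}\kappa_m(n)\frac{t^m}m\Bigr),\qquad v(n):=\kappa_4(n)-\kappa_3(n)^2,
$$
so that $\kappa_2(n)=1$. Steps 1 and 2 concern this case.

\smallskip
{\it Step 1: limit points.} For fixed $d$ and large $n$, the polynomial $\phi_n(D/\sqrt2)y^d=y^d-\binom d2y^{d-2}+\cdots$ is hyperbolic by \eqref{Appell}. The squares of its zeros sum to $d(d-1)$, so its coefficients are bounded. Hence each $\kappa_m(n)$ is bounded in $n$. Along any sequence $n\to\infty$ on which they all converge, the limit of $\phi_n(t/\sqrt2)$ has the form \eqref{LP} with $u=0$ and $a+\sum a_i^2=1$. Therefore
$$\kappa_{m+2}(n)\longrightarrow\int x^m\,d\mu(x)\qquad(m\ge0),$$
where the probability measure $\mu$ has mass $a$ at $0$ and, for each $i$, mass $a_i^2$ at $a_i$. So $v(n)$ tends to the variance of $\mu$. If this is zero, then $\mu$ is a point mass, either at $0$ or at $\pm k^{-1/2}$ for a positive integer $k$.

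\smallskip
{\it Step 2: recurrences.} Write $\sigma,E,\kappa_m$ for the values at $n$. Since $\Phi_{n+1}=\Phi_n'/E$, we have
$$
\log\Phi_{n+1}\Bigl(-\frac t{\sigma E}\Bigr)=-\frac t\sigma-\sum_{m\ge2}\kappa_m\frac{t^m}m+\log\Bigl(1+\sigma\sum_{m\ge1}\kappa_{m+1}t^m\Bigr).
$$
Comparing coefficients of $t^m$ for $m\ge2$ gives
$$
\kappa_m(n+1)\Bigl(\frac{\sigma(n+1)E(n+1)}{\sigma E}\Bigr)^m=\kappa_m-m\sigma\kappa_{m+1}+O_m(\sigma^2).
$$
When $\sigma$ is sufficiently small, the case $m=2$ shows that the ratio in parentheses is $1-\sigma\kappa_3+O(\sigma^2)$. With \eqref{Erec}, this yields
\begin{align}
\frac1{\sigma(n+1)}-\frac1{\sigma(n)}&=\kappa_3+O(\sigma),\label{sigmarec}\\
\kappa_m(n+1)-\kappa_m(n)&=-m\sigma\,(\kappa_{m+1}-\kappa_3\kappa_m)+O_m(\sigma^2).\label{kapparec}
\end{align}
In particular $\kappa_3(n+1)-\kappa_3(n)=-3\sigma v(n)+O(\sigma^2)$.

\smallskip
{\it Step 3: a positive, eventually hyperbolic sequence with $\sigma(n)=O(1/n)$ is degenerate.} By \eqref{Erec} we have $E(n)=q(1+O(1/n))$ for some $q>0$. After dividing $\alpha(n)$ by $q^n$, we have $|\log\alpha(n)|\ll\log n$. We show that any positive, eventually hyperbolic sequence with this last property is eventually a polynomial.

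The sequence $\log E(n)$ is eventually non-increasing, with partial sums $O(\log n)$. Hence $0\le\log E(n)\ll(\log n)/n$ for large $n$, so $\alpha$ is eventually non-decreasing and $\sigma(n)\to0$. Suppose that $\alpha$ is not eventually constant. Then it is not eventually geometric, and \eqref{sigmarec} gives $\sigma(n)\gg1/n$. So $\log E(n)\ge\sum_{m\ge n}\sigma(m)^2\gg1/n$, and
$$\frac{\alpha(n)}n\ll\Delta\alpha(n)\ll\frac{\alpha(n)\log n}n.$$
As a binary form, $(d+1)J_{\Delta\alpha}^{d,n}$ is obtained from $J_\alpha^{d+1,n}$ by applying $\partial_X-\partial_Y$. By Rolle's theorem, $\Delta\alpha$ is therefore eventually hyperbolic, and for large $n$ it satisfies the same hypotheses as $\alpha$. If no $\Delta^k\alpha$ were eventually constant, then some $\Delta^k\alpha$ would tend to $0$ while being eventually positive and non-decreasing. This is impossible, so $\alpha$ is eventually a polynomial.

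\smallskip
From now on $\alpha$ is not degenerate, and $\cN$ is any sequence of shifts $n\to\infty$ on which $\sigma(n)\to0$. Every local limit along $\cN$ has $\nu(2)=1$, and so is constant by Lemma~\ref{Rigid}. Thus $\sigma(n+j)\to0$ along $\cN$ for each fixed $j\in\Z$.

\smallskip
{\it Step 4: $\kappa_3(n)\to0$ along $\cN$.} If not, we may assume that $\kappa_3(n)\to\ell\ne0$ along $\cN$. Choose $0<\e<|\ell|$ with $\e^{-2}\notin\Z$. Call an index $i$ {\it good} if $i\ge i_0$ and $\sigma(i)\le\sigma_0$. If $i_0$ is large and $\sigma_0>0$ is small, then at a good index the error term in \eqref{sigmarec} is at most $\e/2$, and neither of the crossings
\begin{equation}\label{Crossing}
\kappa_3(i)\le\pm\e<\kappa_3(i+1)
\end{equation}
occurs. Indeed, otherwise \eqref{kapparec} would give a sequence $i\to\infty$ with $\kappa_3(i)\to\pm\e$ and $\limsup v(i)\le0$, which Step~1 excludes.

Suppose that $\ell>0$. For large $n\in\cN$, let $[m,n]$ be the longest interval of good indices ending at $n$. Then $n-m\to\infty$. As \eqref{Crossing} does not occur, we have $\kappa_3>\e$ on this interval, and \eqref{sigmarec} gives
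$$\sigma(m+j)\le\frac2{\e j}\qquad(1\le j\le n-m).$$
If $m$ took the same value infinitely often, then $\alpha$ would be degenerate by Step~3. So $m\to\infty$, and we take a local limit $\nu$ along these $m$. It is positive for $j\ge0$, and its own sequence $\sigma$ is $O(1/j)$. By (b) and Step~3 it is degenerate, and so $\nu\equiv1$ by Lemma~\ref{Rigid}. But $\nu(-1)=\lim(1-\sigma(m-1)^2)\le1-\sigma_0^2$, a contradiction.

Suppose that $\ell<0$. Going forward from a large $n\in\cN$, we have $\kappa_3\le-\e$, and $1/\sigma$ drops by at least $\e/2$ at each step, for as long as the indices are good. So there is a first index $m>n$ that is not good. We have $m-n\to\infty$, and $\sigma(m-j)\le2/(\e j)$ for $1\le j\le m-n$. Take a local limit $\nu$ along these $m$. Reversal preserves the hyperbolicity of Jensen polynomials, so Step~3 and Lemma~\ref{Rigid} apply to $j\mapsto\nu(1-j)$ and give $\nu\equiv1$. This contradicts $\nu(2)\le1-\sigma_0^2$.

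\smallskip
{\it Step 5: $v(n)\to0$ along $\cN$.} If not, then by Step~1 we may assume that $v(n)\ge\e>0$ on $\cN$. Put $n'=n+\lfloor\tau/\sigma(n)\rfloor$, with $\tau>0$ small and fixed. By \eqref{sigmarec} and \eqref{kapparec}, we have $\sigma(n)/2\le\sigma(i)\le2\sigma(n)$ and $v(i)\ge\e/2$ for $n\le i\le n'$. Summing \eqref{kapparec} gives $\kappa_3(n)-\kappa_3(n')\ge\frac34\e\tau-o(1)$. This contradicts Step~4, which applies to both $n$ and $n'$.

\smallskip
By Steps 4 and 5, every limit measure $\mu$ along $\cN$ is the point mass at $0$. Hence $\phi_n(t)\to e^{-t^2}$ coefficientwise along $\cN$, and \eqref{Factor} gives (a). \qed

\subsection{Proof of the corollary}
The sufficiency of \eqref{GORZcond} is the criterion of \cite{GORZ}. Conversely, if $\alpha$ is eventually hyperbolic, then we have just shown that $\phi_n(t)\to e^{-t^2}$ as $n\to\infty$. Put $w(j)=\alpha(n+j)/(\alpha(n)E^j)$, so that $\phi_n(t)=\sum_m\Delta^mw(0)(-t/\delta)^m/m!$. Since $\delta\to0$, the polynomial
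$$W(t):=\sum_{m=0}^d\Delta^mw(0)\binom{t/\delta}m$$
tends to the Taylor polynomial of $e^{-t^2}$ of order $d$. Thus, uniformly near $t=0$,
$$\log W(t)=-t^2+\sum_{i=1}^d\e_i(n)t^i+O(|t|^{d+1}),\qquad\e_i(n)\to0.$$
Newton's formula gives $W(j\delta)=w(j)$ for $0\le j\le d$, and \eqref{GORZcond} follows with $\tilde\delta^2=(1-\e_2)\delta^2$. \qed

\section{Asymptotics for $f^{(n)}(z)$}\label{Asymptotics}

Hayman \cite{Hayman} used the saddle point method to estimate $f^{(n)}(0)$ in terms of $a(r)$ and $b(r)$. We need a version that holds in a disc, with errors that are small compared with $M(n)$, which may be much smaller than $b(r_n)$. We allow the angle $\pi/3$ for the sake of an example in Section~\ref{Examples}. In this section $n$ and $r$ are large in terms of $f$, and implied constants are absolute unless marked otherwise.

\begin{theorem}\label{Asymp}
There are absolute constants $\e_0,b_0>0$ with the following property. Let $f\in\cS(\pi/3)$ and $n\ge n_0(f)$, put $r=r_n$, $b=b(r_n)$ and $M=M(n)$, and suppose that $b\ge b_0$. Then $\alpha(n)>0$, and for $|\omega|\le\e_0$ there is a convergent expansion
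$$
\log\frac{f^{(n)}(rb\,\omega/n)}{\alpha(n)}=\sum_{m\ge1}\ell_m\omega^m,\qquad\ell_1=b+O(1),\quad\ell_2=-\frac M2+O(1),
$$
with real coefficients. If $f\in\cS(\pi/4)$, then also $\sum_{m\ge3}\ell_m\omega^m\ll(M+1)|\omega|^3$.
\end{theorem}

\begin{proof}
Write $f(z)=Q(z)\prod_\rho(1+z/\rho)$, where $Q$ is a real polynomial of degree $N$ and $|\arg\rho|\le\pi/3$ for all $\rho$. If $f\in\cS(\pi/4)$, we arrange that $|\arg\rho|\le\pi/4$. Let $z=re^u$ with $|u|\le1/2$, where for the moment $r$ is any large number. Since $\frac\pi3+\frac12<\frac\pi2$, we have $|z+\rho|\asymp r+|\rho|$. The function $K(u):=\log f(re^u)$ is holomorphic, with $K'(0)=a(r)$ and $K''(0)=b(r)$. Up to errors $O_f(1/r)$, we have
\begin{equation}\label{Sums}
K'=N+\sum_\rho\frac z{z+\rho},\quad K''=\sum_\rho\frac{z\rho}{(z+\rho)^2},\quad
V:=K'-K''=N+\sum_\rho\frac{z^2}{(z+\rho)^2}.
\end{equation}
Put $\beta(r)=\sum_\rho r|\rho|/(r+|\rho|)^2$, and note that $r\beta(r)\to\infty$. Both $r/(r+\rho)$ and $r\rho/(r+\rho)^2=(2+\rho/r+r/\rho)^{-1}$ have argument in $[-\pi/3,\pi/3]$. Hence $a(r)\to\infty$ and
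\begin{equation}\label{bBounds}
b(r)\asymp\beta(r),\qquad0<b(r)\ll a(r),\qquad K''(u)\ll b(r).
\end{equation}
In particular $a(r)$ is eventually increasing, so $r_n$ is well defined.

The angle $\pi/4$ enters through the identity
$$
\frac{z^2}{(z+\rho)^2}+\frac{z^2}{(z+\bar\rho)^2}=\frac{2z^2\bigl(z^2+2z\Re\rho+\Re(\rho^2)\bigr)}{(z+\rho)^2(z+\bar\rho)^2}.
$$
If $|\arg\rho|\le\pi/4$, then the numerator has non-negative coefficients. The modulus of this expression is then at most a constant times its value at $z=r$, and that value is at least $1/8$ when $|\rho|\le r$. Therefore
\begin{equation}\label{VBounds}
V(0)\gg\#\{\rho:|\rho|\le r\}\longrightarrow\infty\quad\text{and}\quad V(u)\ll V(0)\qquad\text{if }f\in\cS(\pi/4).
\end{equation}

Next we bound $f$ on the whole circle $z=re^{it}$, $|t|\le\pi$. We have
$$\frac{(z+\rho)(z+\bar\rho)}{|r+\rho|^2}=p_0+p_1e^{it}+p_2e^{2it},$$
where the $p_i$ are non-negative with sum $1$, and $r|\rho|/(r+|\rho|)^2\le p_1\le1/2$. The squared modulus of this expression is at most $1-p_1(1-\cos t)$. Multiplying over $\rho$ and using \eqref{bBounds}, we find an absolute $c_1>0$ such that
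\begin{equation}\label{Circle}
|f(re^{it})|\le2f(r)\,e^{-c_1b(r)t^2}.
\end{equation}

Now take $r=r_n$. Let $\tau$ be a small absolute constant, and let $|\omega|\le\tau^3$. By Cauchy's formula,
$$
f^{(n)}\Bigl(\frac{rb\,\omega}n\Bigr)=\frac{n!\,f(r)}{2\pi r^n}\int_{-\pi}^\pi\frac{f(re^{it})}{f(r)}\,e^{-int}\Bigl(1-\frac bn\,\omega e^{-it}\Bigr)^{-n-1}dt.
$$
By \eqref{Circle}, the range $|t|\ge\tau$ contributes $O(e^{-c_1b\tau^2+O(b\tau^3)})$ to the integral. For complex $u=it$ with $|u|<2\tau$, the integrand is $(1+O(\tau^3))e^{U(u,\omega)}$, where
$$
U(u,\omega):=K(u)-K(0)-nu-n\log\Bigl(1-\frac bn\,\omega e^{-u}\Bigr)=\frac{bu^2}2+O(b\tau^3).
$$
We apply Lemma~\ref{Saddle} with $t=\tau s$, $B=b\tau^2/2$ and $\e=O(\tau)$. It gives a critical point $u(\omega)$, which is holomorphic in $\omega$ and satisfies $|u(\omega)|\le\tau$ and $u(0)=0$. The critical value $\Psi(\omega):=U(u(\omega),\omega)$ is $O(b\tau^3)$, and $\Psi(0)=0$. If $\tau$ is small and then $b_0$ is large, the whole integral equals $\sqrt{2\pi/b}\;e^{\Psi(\omega)}$ times a factor within $1/2$ of $1$. Hence $\alpha(n)>0$, and there is a holomorphic logarithm
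\begin{equation}\label{LogPsi}
\log\frac{f^{(n)}(rb\,\omega/n)}{\alpha(n)}=\Psi(\omega)+O(1)\qquad(|\omega|\le\tau^3).
\end{equation}

With $u=u(\omega)$, the equations $\partial_uU=0$ and $\Psi'=\partial_\omega U$ read
\begin{equation}\label{Critical}
\frac bn\,\omega=e^u\Bigl(1-\frac n{K'(u)}\Bigr),\qquad\Psi'(\omega)=\frac bn\,e^{-u}K'(u).
\end{equation}
Differentiating them gives $u'(0)=1$ and
$$\Psi''(\omega)=-\frac bn\,e^{-u}\,V(u)\,u'(\omega).$$
As $V(0)=n-b$, we have $\Psi'(0)=b$ and $\Psi''(0)=-M$. For $|\omega|\le\tau^3/2$ we have $u'(\omega)\ll1$ by Cauchy's estimate. So if $f\in\cS(\pi/4)$, then \eqref{VBounds} gives $\Psi''(\omega)\ll M$ there. The theorem follows, with $\e_0=\tau^3/4$, by applying Cauchy's estimates to $\Psi''$ and to the error term in \eqref{LogPsi}.
\end{proof}

\section{Proof of Theorems~\ref{SectorTheorem}, \ref{Uniform} and \ref{XiTheorem}}\label{MainProofs}

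\subsection{Proof of Theorem~\ref{Uniform}}
Since $b\ge M\ge1/c$, Theorem~\ref{Asymp} applies if $c$ is small. We have $\Phi_n(z)=f^{(n)}(z)/\alpha(n)$, and hence
\begin{equation}\label{elldelta}
\ell_1=\frac{rb}n\,E,\qquad\ell_2=-\delta^2\ell_1^2.
\end{equation}
It follows that $E>0$ and $0<\delta^2\le M/b^2\le1/M$. Moreover $\phi_n(t)=e^{-t^2+g(t)}$, where
\begin{equation}\label{gDef}
g(t)=\sum_{m\ge3}\ell_m\Bigl(-\frac t{\sqrt{-\ell_2}}\Bigr)^m.
\end{equation}
By Theorem~\ref{Asymp}, this function satisfies the hypothesis of Theorem~\ref{General} with $R$ a small absolute multiple of $\sqrt M$. So $\phi_n(D)y^d$ has distinct real zeros $y_k=h_k+O(d/\sqrt M)$. If $c$ is small, then $|\delta y_k|\le1/2$, and \eqref{Factor} gives
\begin{equation}\label{xk}
x_k=\frac{y_k}{1+\delta y_k}=y_k-\delta h_k^2+O\Bigl(\frac{d^{3/2}}M\Bigr)=h_k+O\Bigl(\frac d{\sqrt M}\Bigr).
\end{equation}
The zeros of $J_\alpha^{d,n}$ are the negative numbers $-1/(E(1+\delta y_k))$. \qed

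\begin{remark}
By \eqref{Factor}, we have $\hJ_\alpha^{d,n}\to H_d$ along any sequence on which $M(n)\to\infty$. Since $M\ge\frac12\min(b,V(0))$, it follows from \eqref{VBounds} that $M(n)\to\infty$ along any sequence on which $b(r_n)\to\infty$. If the number of zeros in $|z|\le r$ is $\asymp r^\varrho$ with $0<\varrho<1$, then \eqref{Sums}--\eqref{VBounds} show that $a(r)$, $b(r)$ and $V(0)$ are all $\asymp_fr^\varrho$. In that case $M(n)\asymp_fn$.
\end{remark}

\subsection{Proof of Theorem~\ref{SectorTheorem}}
If $|z_{k+1}/z_k|\to1$, then the number of zeros in $r\le|z|\le2r$ tends to infinity. So $\beta(r)\to\infty$, and $M(n)\to\infty$ by \eqref{bBounds} and the remark. Theorem~\ref{Uniform} then gives the result.

Suppose instead that $\arg(-z_k)\to0$. We verify the conditions of Theorem~\ref{Converse}. We use Obreschkoff's theorem (\cite{Ob}; see the corollary to Theorem~3 in \cite{KL}): if the zeros of a real polynomial $P$ satisfy $|\Im z|\le|z|/\sqrt d$, then $\sum_j\binom djP^{(j)}(0)X^j$ is hyperbolic or zero.

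Fix $d\ge2$. Write $f=QG$, where $Q$ is a real polynomial with leading term $q_Nz^N$, and where $G=\prod(1+z/\rho)=\sum G_mz^m$ has $|\arg\rho|\le\arcsin(d^{-1/2})$ for all $\rho$. Note that $G_m>0$ for all $m\geq 0$. Let $\tilde\alpha(n)$ be the $n$th derivative of $q_Nz^NG(z)$ at $0$. We apply the Gauss--Lucas theorem and Obreschkoff's theorem to the partial products and pass to the limit. This shows that $J_{\tilde\alpha}^{d,n}$ and $J_{\tilde\alpha}^{2,n}$ are hyperbolic for all $n\ge N$. In particular $\tilde\alpha$ is log-concave, so $G_{m+1}/G_m\to0$, and hence $\alpha(n)\sim\tilde\alpha(n)$.

Thus $\alpha$ is eventually positive, $\liminf\delta(n)^2\ge0$, and $\alpha$ has the same local limits as $\tilde\alpha$. As $d$ was arbitrary, (b) holds.

Now let $\delta(n)^2\to0$ along a sequence $\cN$. By Lemma~\ref{Rigid}, $\alpha(n+j)\sim\alpha(n)E(n)^j$ along $\cN$ for each $j\in\Z$. We claim that $b(r_n)\to\infty$ along $\cN$. With $r=r_n$, put $p_m=\alpha(m)r^m/(m!f(r))$, so that
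$$\sum_mp_m=1,\qquad\sum_m(m-n)^2p_m=b(r).$$
The finitely many negative terms contribute $o(1)$ to each sum, since $n=O_f(r)$ and $f(r)$ grows faster than any power of $r$. Suppose that $b(r_n)$ is bounded on a subsequence. By Chebyshev's inequality there is a fixed integer $L$ with $\sum_{|m-n|\le L}p_m\ge3/4$ for large $n$ in the subsequence. But $p_{n+j}\sim p_n\,(E(n)r/n)^j$ for each fixed $j$. So one of the two adjacent blocks of $2L+1$ indices has mass at least $3/4-o(1)$, which is impossible. This proves the claim.

By Theorem~\ref{Uniform} and the remark, $\delta(n)^2>0$ for large $n\in\cN$, and $\hJ_\alpha^{d,n}\to H_d$ along $\cN$. Together with $\liminf\delta(n)^2\ge0$, this gives (a). \qed

\subsection{Proof of Theorem~\ref{XiTheorem}}
The function $f(z)=8\,\xi(\frac12+\sqrt z)$ has order $1/2$, and it lies in $\cS(\pi/4)$ because the zeros of $\xi$ lie in the critical strip. Stirling's formula gives $\xi'(s)/\xi(s)=\frac12\log s+O(1)$ for $\Re s\ge2$. Hence, for $|u|\le1/2$,
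$$
K'(u)=\frac{\sqrt r}8\,e^{u/2}\bigl(\log r+O(1)\bigr)=n\,e^{u/2}\Bigl(1+O\Bigl(\frac1{\log n}\Bigr)\Bigr).
$$
So $b=n/2+O(n/\log n)$ and $M\sim n/4$. The first equation in \eqref{Critical} becomes $\omega/2=e^u-e^{u/2}+O(1/\log n)$, and the second then gives
$$\Psi'(\omega)=\frac n{1+\sqrt{1+2\omega}}+O\Bigl(\frac n{\log n}\Bigr).$$
By \eqref{LogPsi}, \eqref{elldelta} and \eqref{gDef}, up to factors $1+O(1/\log n)$ we have
$$
\ell_1=\frac n2,\qquad\ell_2=-\frac n8,\qquad\ell_3=\frac n{12},\qquad\delta=\frac1{\sqrt{2n}},\qquad\lambda=-\frac8{3\sqrt{2n}},
$$
where $\lambda$ is the coefficient of $t^3$ in $g$. Substituting these values into Theorem~\ref{General} and \eqref{xk} gives \eqref{XiZeros}.

The upper bound for $\mathcal E(d,n)$ follows from \eqref{XiZeros} if $d\le cn$, and from the trivial bound $\mathcal E(d,n)\le h_d$ otherwise.

For the lower bound, translate and scale a polynomial of degree $d\ge3$ to the form
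$$z^d-\binom d2m_2\,z^{d-2}-2\binom d3m_3\,z^{d-3}+\cdots,$$
by shifting its variable and dividing by its leading coefficient. The sums of the squares and of the cubes of the centred zeros are $d(d-1)m_2$ and $d(d-1)(d-2)m_3$. The ratio $m_3^2/m_2^3$ is unchanged by differentiation and by affine changes of variable. It is therefore the same for $J_\gamma^{d,n}$ as for $J_\gamma^{3,n+d-3}$. The zeros of $H_3$ are $0$ and $\pm\sqrt6$, so \eqref{XiZeros} in degree $3$ shows that
$$\frac{m_3^2}{m_2^3}=\frac{1+O(1/\log n)}{n+d}.$$
Suppose that $\max_k|uX_k+v-h_k|=\kappa\le\e\sqrt d$, where $\e$ is a small absolute constant. For the points $uX_k+v$ we then have $m_2=2+O(\e)$, so that $u\ne0$, and $m_3=O(\kappa/d)$. Hence $\kappa\gg d/\sqrt{n+d}$. The same bound is trivial if $\kappa>\e\sqrt d$. \qed

\section{Examples}\label{Examples}

We give the three examples promised in the introduction. Put $R_k=8^{k!}$ and $q_\theta(z)=1+2z\cos\theta+z^2$.

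\begin{example}[The angle $\pi/4$]
Let $\pi/4<\theta\le\pi/3$ and $m_k=R_k^{2/3}$, and let
$$f(z)=\cosh\sqrt z\;\prod_{k\ge1}q_\theta(z/R_k)^{m_k}.$$
Then $f\in\cS(\theta)$, and the first factor ensures that $|z_{k+1}/z_k|\to1$. Since $\cos2\theta<0$, we can fix $\e>0$ such that $\Re\,(s+e^{i\theta})^{-2}<0$ for $\e\le s\le2\e$. For $r=sR_k$ with $s$ in this range, the factors other than $q_\theta(z/R_k)^{m_k}$ contribute $o(m_k)$ to the sums \eqref{Sums}. So $b(r)\asymp m_k$, $a(r)\asymp m_k$, and
$$a(r)-b(r)=m_k\Bigl(2\Re\frac{s^2}{(s+e^{i\theta})^2}+o(1)\Bigr).$$
For large $k$ there is thus an $n$ with $\e R_k\le r_n\le2\e R_k$, and along these $n$ we have $b(r_n)\to\infty$ and $M(n)\to-\infty$. By Theorem~\ref{Asymp} and \eqref{elldelta}, we have $\delta(n)^2<0$. Hence $J_\alpha^{2,n}$ fails to be hyperbolic for infinitely many $n$.
\end{example}

\begin{example}[Lacunary zeros]
Let $0<\theta\le\pi/4$ and $f(z)=\prod_{k\ge1}q_\theta(z/R_k)\in\cS(\theta)$. As $k\to\infty$, a constant multiple of $z^{2-2k}f(R_kz)$ tends to $q_\theta(z)$ uniformly on $|z|=1$. Fix $j$ with $\cos\theta<j/(j+1)$, and let $n=2k-1-j$. Then a constant multiple of $J_\alpha^{2j,n}(R_kX/n)$ tends to
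$$X^{j-1}\Bigl(1+\frac{2(j+1)\cos\theta}j\,X+X^2\Bigr),$$
which has non-real zeros. So $\alpha$ is not eventually hyperbolic.
\end{example}

\begin{example}[The range of degrees]
Let $0<\theta\le\pi/4$ and $q=\tan^2(\theta/2)$, and let
$$f(z)=\cosh\sqrt z+\cos\sqrt{qz},\qquad\alpha(n)=\bigl(1+(-q)^n\bigr)\frac{n!}{(2n)!}.$$
The zeros are $-\pi^2(2k+1)^2/(1\pm i\sqrt q)^2$ for $k\ge0$. Thus $f\in\cS(\theta)$ and $M(n)\asymp n$. We show that $J_\alpha^{d,n}$ is not hyperbolic if $n\ge1$ and $d/n$ is sufficiently large in terms of $\theta$. With $(\,\cdot\,)_j$ the rising factorial, we have
$$
W(x):=\frac{(2n)!}{n!}\,J_\alpha^{d,n}(-4x)=L(-x)+(-q)^nL(qx),\qquad L(y):=\sum_{j=0}^d\binom dj\frac{y^j}{(n+\frac12)_j}.
$$
Here $L(-x)$ is the Laguerre polynomial $L_d^{(n-1/2)}(x)$ divided by its value at $0$, so $|L(-x)|\le e^{x/2}$ for $x\ge0$ (see (18.14.8) of \cite{DLMF}). For $y>0$ we have $L(y)\le\sum(dy)^j/j!^2\le e^{2\sqrt{dy}}$. If $j=\lfloor\sqrt{dy}/2\rfloor$ lies between $n$ and $d$, then the $j$th term alone gives $L(y)\ge(dy/(2j^2))^j\ge2^j$. For large $d/n$ it follows that
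$$\tfrac14\sqrt{dqx}\le\log|W(x)|\le3\sqrt{dqx}\qquad(n\le x\le10^8n).$$
If $W$ were hyperbolic, then its zeros would be positive, and $\log|W(x)|$ would be a concave function of $\log x$ on this zero-free interval. Comparing $x=n$, $10^4n$ and $10^8n$ would give $\frac14(1+10^4)\le600$, which is false.
\end{example}

\end{document}
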